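\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem*{remark*}{Remark}

\newcommand{\Mbar}{\overline{M}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\corr}[1]{\langle #1\rangle}

\begin{document}

\title[A short proof of finiteness in quantum K-theory]{A short proof of finiteness in the quantum K-theory of flag varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By work of Anderson, Chen, and Tseng and of Kato, the product of two Schubert classes in the equivariant quantum K-ring of $G/P$ is a polynomial in the Novikov variables. We give a short proof, starting from the definition of the product. It rests on the fact that sections of a rational ruled surface move in linear systems. The argument is the same in all Lie types, and it bounds every degree that occurs by the sum of the positive coroots.
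\end{abstract}

\maketitle

Fix a simply connected semisimple group $G$ over $\CC$, together with a maximal torus, a Borel subgroup, and a parabolic subgroup $T\subseteq B\subseteq P$. The small quantum K-ring $QK_T(G/P)$ of Givental and Lee \cite{g,l} is defined over a ring of formal power series in the Novikov variables $Q$. This note gives a short proof that polynomials suffice.

\begin{thm*}
The structure constants of $QK_T(G/P)$ in the Schubert basis lie in the polynomial ring $R(T)[Q]$, where $R(T)$ is the representation ring of $T$.
\end{thm*}

A more precise statement, with a bound on the degrees, is Theorem~\ref{t.finite}. The difficulty is that K-theoretic Gromov-Witten invariants do not vanish in large degree. The quantum product is an infinite series of three-point invariants, multiplied by the inverse of an infinite series of two-point invariants (the {\em quantum metric}), and one has to explain why almost all terms cancel.

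Finiteness was proved for Grassmannians by Buch and Mihalcea \cite{bm}, and for cominuscule varieties and other spaces of Picard rank one by Buch, Chaput, Mihalcea, and Perrin \cite{bcmp1,bcmp2}. They obtain the cancellation from rationality properties of the varieties of curves through given points.

The earlier proofs for arbitrary flag varieties pass through additional structures. Kato \cite{k1} obtains finiteness for $G/B$ by comparing its quantum K-ring with the K-theory of the semi-infinite flag variety and of the affine Grassmannian. Anderson, Chen, and Tseng \cite{act} prove it for all $G/P$, using $q$-difference equations, the singularities of zastava spaces, a criterion of Iritani, and Kato's theorem (which in turn uses one of their lemmas). Chow and Leung \cite{cl} give another proof, by constructing a Seidel-type homomorphism from the K-homology of the affine Grassmannian. They use localization, degeneration, and a Bia{\l}ynicki-Birula decomposition of moduli stacks of sections.

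We return to the direct method of \cite{bm}, and need none of these structures, nor even the associativity of the product. Apart from classical facts about flag varieties, we quote only the basic properties of spaces of stable maps and Koll\'ar's theorem on morphisms with rational fibers. Both are stated in \S\ref{ss.moduli}.

The idea is to look for the cancellation one simple root at a time. Consider the $\PP^1$-bundle $G/B\to G/P_i$ attached to a simple root $\alpha_i$. A rational curve of degree $d$ in $G/B$ is a curve in $G/P_i$ together with a section of the ruled surface above it, and this section has self-intersection $(d,\alpha_i)$. If $(d,\alpha_i)\geq k-1$, the sections through $k$ general points are dense in a projective space, and so invariants of $G/B$ reduce to invariants of $G/P_i$ (Lemma~\ref{l.ruled}). We then apply $1-Q_i\partial_i$, where $\partial_i$ is the Demazure operator, to both sides of the equation defining the product. The three-point series loses all its terms with $(d,\alpha_i)>2$. The quantum metric becomes an operator that preserves a filtration, and hence so does its inverse. It follows that the product is supported in the half-space $(d,\alpha_i)\leq 2$ (Proposition~\ref{p.halfspace}). Only finitely many effective degrees lie in all of these half-spaces, which settles the case of $G/B$. The case of $G/P$ follows by pushing forward.

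Several ingredients have precedents. The filtration is the K-theoretic form of one introduced in quantum cohomology by Leung and Li \cite{ll1}, and Proposition~\ref{p.halfspace} is the analogue of their vanishing theorem \cite[Theorem~1.1]{ll2}; see \cite{hl} for equivariant cohomology. Demazure operators appear in Li and Mihalcea's formula for the structure constants of simple coroot degree \cite{lm}. Comparing $G/B$ with $G/P$ by lifting curves is the method of Woodward's proof of the Peterson comparison formula \cite{w}, a formula extended to K-theory by Mihalcea and Xu \cite[Appendix~A]{lnsx}. The pushforward formula \eqref{e.push} is a theorem of Kato \cite{k2}, which we reprove. What we add is the use of the exact threshold $k-1$, together with the operator $1-Q_i\partial_i$, to control the inverse of the quantum metric.

\section{Background}

\subsection{Roots and weights}

The positive roots are those of $B$. We write $\alpha_i$, $\check\alpha_i$, $s_i$, and $\varpi_i$, for $1\leq i\leq r$, for the simple roots, simple coroots, simple reflections, and fundamental weights, and we set $\rho=\sum\varpi_i$. The natural pairing of an element $d=\sum d_i\check\alpha_i$ of the coroot lattice $\check\Lambda$ with a weight $\mu$ is $(d,\mu)$. The notation $d\leq d'$ means that $d_i\leq d_i'$ for all $i$. Since $(\check\alpha_j,\alpha_i)\leq 0$ for $j\neq i$,
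\begin{equation}\label{e.eff}
 d\geq 0 \ \text{ and }\ (d,\alpha_i)>0 \quad\Longrightarrow\quad d-\check\alpha_i\geq 0.
\end{equation}
Let $2\check\rho$ be the sum of the positive coroots, so that $(2\check\rho,\alpha_i)=2$ for all $i$. Each $\varpi_j$ is a nonnegative rational combination of simple roots, and $d_j=(d,\varpi_j)$. Therefore
\begin{equation}\label{e.box}
 (d,\alpha_i)\leq 2 \ \text{ for all } i \quad\Longrightarrow\quad d\leq 2\check\rho.
\end{equation}

Let $L\supseteq T$ be the Levi subgroup of $P$, with Weyl group $W_P$, positive roots $R_P^+$, and simple roots indexed by $I_P\subseteq\{1,\ldots,r\}$. The minimal parabolic subgroup with $I_P=\{i\}$ is denoted $P_i$.

\subsection{Flag varieties}

Throughout, $X=G/B$ and $Y=G/P$, and $\pi\colon X\to Y$ is the projection. It is Zariski locally trivial, with fiber $P/B$. We identify $H_2(X,\ZZ)$ with $\check\Lambda$ as usual, so that the line bundle $G\times^B\CC_\mu$ has degree $-(d,\mu)$ on a curve of class $d$. The image $\bar d\in H_2(Y,\ZZ)$ of $d$ is obtained by forgetting the coordinates $d_j$ with $j\in I_P$. On both spaces, a degree is effective when its coordinates are nonnegative.

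The ring $K_T(Y)$ is a free $R(T)$-module on the Schubert classes, and the pairing $\chi(Y,a\cdot b)$ is perfect; see \cite{kk}. We have $\pi_*\pi^*=\id$. Writing $\pi_i\colon X\to G/P_i$ for the projection, the {\em Demazure operators} on $K_T(X)$ are $\partial_i=\pi_i^*\pi_{i*}$. If $s_{j_1}\cdots s_{j_l}$ is a reduced word for the longest element of $W_P$, Demazure's formula \cite{d} says that
\begin{equation}\label{e.demazure}
 \pi^*\pi_*=\partial_{j_1}\cdots\partial_{j_l}.
\end{equation}
(The left side is given by the smooth correspondence $X\times_YX$. The right side is given by a bundle of Bott-Samelson varieties that maps birationally onto it.)

\subsection{Stable maps and the quantum product}\label{ss.moduli}

We use the following two results.

\begin{enumerate}
\item[(A)] For each effective degree $d$ on $Y$, the space of stable maps $M(Y,d)=\Mbar_{0,3}(Y,d)$ is an irreducible projective variety with finite quotient singularities, and hence with rational singularities. The smooth variety $\Hom_d(\PP^1,Y)$, with marked points $(p_1,p_2,p_3)=(0,1,\infty)$, is a dense open subset \cite{fp,kp,t}. Composing with $\pi$ and stabilizing gives morphisms $M(X,d)\to M(Y,\bar d)$ compatible with the evaluation maps \cite{bema}.

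\smallskip
\item[(B)] Let $h\colon M\to Z$ be a surjective equivariant morphism of irreducible projective $T$-varieties with rational singularities. If the general fiber of $h$ is irreducible and rational, then $h_*[\OO_M]=[\OO_Z]$ in the Grothendieck group of equivariant coherent sheaves. This is \cite[Theorem~3.1]{bm}, a consequence of \cite[Theorem~7.1]{kollar}.
\end{enumerate}

For $a,b,c\in K_T(Y)$, use the evaluation maps on $M(Y,d)$ to define
\[
 m_d(a,b)=\ev_{3*}(\ev_1^*a\cdot\ev_2^*b)\in K_T(Y)
\]
and
\[
 \corr{a,b,c}_d=\chi\bigl(M(Y,d),\,\ev_1^*a\cdot\ev_2^*b\cdot\ev_3^*c\bigr)=\chi\bigl(Y,\,m_d(a,b)\cdot c\bigr).
\]
Both are zero if $d$ is not effective. The invariant $\corr{a,b,c}_d$ is symmetric in $a,b,c$, and $m_0(a,b)=ab$. We add a superscript $X$ or $Y$ when the target needs to be specified.

The quantum metric is $\sum_d\corr{a,1,c}_d\,Q^d$. (For $d>0$, the coefficient equals the two-point invariant of $a$ and $c$, by (B) applied to the map forgetting a marked point.) By definition, the quantum product
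\[
 a\star b=\sum_{e\geq0}N_e(a,b)\,Q^e\ \in K_T(Y)[[Q]]
\]
is the element whose pairing with each $c$ under this metric is $\sum_d\corr{a,b,c}_d\,Q^d$; see \cite{g,l,bm}. That is,
\begin{equation}\label{e.def}
 \sum_{e\geq 0}\corr{N_e(a,b),1,c}_{d-e}=\corr{a,b,c}_d
 \qquad\text{for all $c$ and all $d\geq0$.}
\end{equation}
The term with $e=d$ is $\chi(Y,N_d(a,b)\cdot c)$, so these equations determine the classes $N_d(a,b)$ recursively.

\section{Lifting curves from $G/P$ to $G/B$}

In this section we find conditions on an effective degree $d\in\check\Lambda$ and classes $a,b,c\in K_T(X)$ under which
\begin{equation}\label{e.compare}
 \corr{a,b,c}^X_d=\corr{\pi_*a,\pi_*b,\pi_*c}^Y_{\bar d}.
\end{equation}

\subsection{A criterion}

Let $0\leq k\leq 3$. Given a map $f\colon\PP^1\to Y$ of degree $\bar d$ and points $x_j\in\pi^{-1}(f(p_j))$ for $1\leq j\leq k$, consider the variety of lifts
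\[
 H_d(f;x_1,\ldots,x_k)=\{g\in\Hom_d(\PP^1,X) : \pi g=f,\ g(p_j)=x_j\text{ for }j\leq k\}.
\]

\begin{lemma}\label{l.criterion}
Let $d\geq0$ satisfy $(d,\alpha)\geq k-1$ for all $\alpha\in R_P^+$, and assume that every nonempty $H_d(f;x_1,\ldots,x_k)$ is irreducible and rational. Then \eqref{e.compare} holds whenever at most $k$ of the classes $a,b,c$ lie outside $\pi^*K_T(Y)$.
\end{lemma}

\begin{proof}
Evaluation at the first $k$ marked points gives an equivariant morphism
\[
 h\colon M=M(X,d)\longrightarrow Z=M(Y,\bar d)\times_{Y^k}X^k .
\]
Here $Z$ is a locally trivial $(P/B)^k$-bundle over $M(Y,\bar d)$, so it is irreducible and projective, with rational singularities. We check the remaining hypotheses of (B).

Take $g\in\Hom_d(\PP^1,X)$, so that $g$ and $h(g)$ are smooth points. Let $T_\pi$ be the relative tangent bundle of $\pi$, and let $D=p_1+\cdots+p_k$. The differential of $h$ at $g$ is the natural map
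\[
 H^0(\PP^1,g^*T_X)\longrightarrow H^0\bigl(\PP^1,\,g^*T_X/(g^*T_\pi)(-D)\bigr).
\]
The bundle $(g^*T_\pi)(-D)$ is an iterated extension of line bundles of degrees $(d,\alpha)-k\geq-1$, for $\alpha\in R_P^+$. Its $H^1$ vanishes, so the differential is surjective. Hence $h$ is dominant, and therefore surjective.

Every component of a fiber of $h$ has dimension at least $n=\dim M-\dim Z$. The complement of $\Hom_d(\PP^1,X)$ has smaller dimension than $M$, so it meets a general fiber in dimension less than $n$. A general fiber is thus the closure of some $H_d(f;x_1,\ldots,x_k)$, and it is irreducible and rational.

By (B), we have $h_*[\OO_M]=[\OO_Z]$. Order $a,b,c$ so that the last $3-k$ of them lie in $\pi^*K_T(Y)$. Then $\ev_1^*a\cdot\ev_2^*b\cdot\ev_3^*c$ is pulled back from $Z$, and by the projection formula its Euler characteristic can be computed on $Z$. Now push forward to $M(Y,\bar d)$, one factor of $X$ at a time. By flat base change and $\pi_*\pi^*=\id$, the result is $\ev_1^*\pi_*a\cdot\ev_2^*\pi_*b\cdot\ev_3^*\pi_*c$.
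\end{proof}

\subsection{Minimal parabolics}

When $\pi$ is a $\PP^1$-bundle, the rationality hypothesis always holds.

\begin{lemma}\label{l.ruled}
Let $P=P_i$ and $0\leq k\leq 3$, and let $d\geq0$ satisfy $(d,\alpha_i)\geq k-1$. Then \eqref{e.compare} holds whenever at most $k$ of the classes $a,b,c$ lie outside $\pi^*K_T(Y)$.
\end{lemma}

\begin{proof}
Lifts $g$ of $f$ are sections of the ruled surface $f^*X=\PP^1\times_YX$ over $\PP^1$. The degree of $g$ lies in $d+\ZZ\check\alpha_i$, and the normal bundle of the section is $g^*T_\pi$. So $g$ has degree $d$ exactly when the section has self-intersection $(d,\alpha_i)$.

Let $\sigma$ be one such section, and let $\varphi$ be a fiber of the ruling. Every section is linearly equivalent to $\sigma+n\varphi$ for some $n$, and $(\sigma+n\varphi)^2=\sigma^2+2n$. The lifts of degree $d$ are therefore the irreducible members of the linear system $|\sigma|$. Passing through a point is a linear condition, so $H_d(f;x_1,\ldots,x_k)$ is an open subset of a projective space. Now apply Lemma~\ref{l.criterion}.
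\end{proof}

\subsection{Arbitrary parabolics}

The next lemma is used only to pass from $G/B$ to $G/P$. We reduce it to the case where $d$ is the Peterson lift of $\bar d$. That case is known \cite[Appendix~A]{lnsx}, and the geometry behind it is due to Woodward \cite{w}; we include a proof for completeness.

\begin{lemma}\label{l.parabolic}
Let $d\geq 0$ satisfy $(d,\alpha_j)\geq2$ for all $j\in I_P$. Then \eqref{e.compare} holds for all $a,b,c\in K_T(X)$.
\end{lemma}

\begin{proof}
For $j\in I_P$, Lemma~\ref{l.ruled} with $k=3$ shows that $\corr{a,b,c}^X_d$ does not change when $\partial_j$ is applied to one of its arguments. By \eqref{e.demazure}, we may therefore assume $a,b,c\in\pi^*K_T(Y)$. For such classes we prove \eqref{e.compare} under the weaker hypothesis
\begin{equation}\label{e.weak}
 d\geq0\quad\text{and}\quad (d,\alpha)\geq-1\ \text{ for all }\alpha\in R_P^+,
\end{equation}
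by induction on $\sum d_i$.

Suppose first that $(d,\alpha_j)\geq1$ for some $j\in I_P$, and set $d'=d-\check\alpha_j$. Then $d'\geq0$ by \eqref{e.eff}, and $(d',\alpha_j)\geq-1$. For any other $\alpha\in R_P^+$ we have $s_j\alpha\in R_P^+$. Since $d'$ lies on the segment from $d$ to $s_jd$,
\[
 (d',\alpha)\geq\min\{(d,\alpha),\,(d,s_j\alpha)\}\geq-1.
\]
Thus $d'$ satisfies \eqref{e.weak}. The degrees $d$ and $d'$ have the same image on $G/P_j$, so Lemma~\ref{l.ruled} with $k=0$ gives $\corr{a,b,c}^X_d=\corr{a,b,c}^X_{d'}$, and the induction hypothesis applies.

Otherwise $(d,\alpha)\in\{0,-1\}$ for all $\alpha\in R_P^+$. Let $P'\subseteq P$ be the parabolic with $I_{P'}=\{j\in I_P:(d,\alpha_j)=0\}$. By Lemma~\ref{l.criterion} with $k=0$, it is enough to show that each nonempty $H_d(f)$ is isomorphic to $P'/B$.

A lift $g\in H_d(f)$ reduces the structure group of the $P/B$-bundle $f^*X$ to $B$, acting through its quotient $B\cap L$. The structure group reduces further to $T$, one root subgroup at a time, because the obstructions lie in the groups $H^1(\PP^1,\OO(-(d,\alpha)))=0$ for $\alpha\in R_P^+$. The resulting $T$-bundle is induced from $\OO(-1)$ by the cocharacter $d$. Embed $P/B$ in $\PP(V)$, where $V=\bigoplus V_\mu$ is the irreducible $L$-module of highest weight $\rho$. This embeds $f^*X$ in the projectivization of
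\[
 \bigoplus_\mu V_\mu\otimes\OO(-(d,\mu)),
\]
and any lift of degree $d$ is given by a line subbundle of degree $-(d,\rho)$. Every weight $\mu$ of $V$ satisfies $-(d,\mu)\leq-(d,\rho)$. Such a subbundle is therefore a constant line in
\[
 V'=\bigoplus_{(d,\mu)=(d,\rho)}V_\mu .
\]
The cocharacter $d$ acts trivially on $\PP(V')$, so a constant line defines a section of $f^*X$ exactly when it lies in $(P/B)\cap\PP(V')$.

Since $V'$ is $B$-stable, this intersection is the union of the Bruhat cells of those $w\in W_P$ with $(d,\rho-w\rho)=0$. As $\rho-w\rho$ is the sum of the positive roots made negative by $w^{-1}$, the condition says that $w\in W_{P'}$. So the intersection is $P'/B$. The corresponding sections form a connected family containing $g$, so they all have degree $d$. Hence $H_d(f)\cong P'/B$.
\end{proof}

\section{The operator $1-Q_i\partial_i$}

In this section we study the quantum product on $X=G/B$. Fix an index $i$, and take $P=P_i$, so that $\partial_i=\pi^*\pi_*$. For $a\in K_T(X)$, set
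\[
 \eps(a)=\begin{cases}0&\text{if }a\in\pi^*K_T(Y),\\ 1&\text{otherwise.}\end{cases}
\]
For $n\in\ZZ$, let $F_n\subseteq K_T(X)[[Q]]$ be the set of series $\sum a_dQ^d$ such that
\[
 a_d=0\ \text{ if }(d,\alpha_i)>n,\qquad\text{and}\qquad a_d\in\pi^*K_T(Y)\ \text{ if }(d,\alpha_i)=n.
\]
Equivalently, every nonzero term satisfies $\eps(a_d)+(d,\alpha_i)\leq n$. The set $F_n$ is an additive subgroup, closed in the $Q$-adic topology, and $Q^eF_n\subseteq F_{n+(e,\alpha_i)}$.

\begin{proposition}\label{p.halfspace}
For all $a,b\in K_T(X)$, we have $a\star b\in F_{\eps(a)+\eps(b)}$. In particular, $N_d(a,b)=0$ whenever $(d,\alpha_i)>2$.
\end{proposition}

\begin{proof}
Let $k=\eps(a)+\eps(b)$, and define
\[
 a\circ b=(1-Q_i\partial_i)\sum_{d\geq0}m_d(a,b)\,Q^d .
\]
We first show that
\begin{equation}\label{e.circ}
 a\circ b\in F_k .
\end{equation}
Apply Lemma~\ref{l.ruled} twice: once with $c\in\pi^*K_T(Y)$, and once with $c$ arbitrary and $k+1$ in place of $k$. Since the Euler pairings are perfect, the projection formula gives, for $d\geq0$,
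\begin{align}
 \pi_*m_d(a,b)&=m^Y_{\bar d}(\pi_*a,\pi_*b) &&\text{if }(d,\alpha_i)\geq k-1,\label{e.down}\\
 m_d(a,b)&=\pi^*m^Y_{\bar d}(\pi_*a,\pi_*b) &&\text{if }(d,\alpha_i)\geq k.\label{e.up}
\end{align}
The coefficient of $Q^d$ in $a\circ b$ is
\[
 m_d(a,b)-\pi^*\pi_*m_{d-\check\alpha_i}(a,b).
\]
If $(d,\alpha_i)=k$, this lies in $\pi^*K_T(Y)$ by \eqref{e.up}. If $(d,\alpha_i)>k$, then $d-\check\alpha_i$ is effective by \eqref{e.eff}, has the same image $\bar d$, and satisfies $(d-\check\alpha_i,\alpha_i)\geq k-1$. The two terms then cancel, by \eqref{e.down} and \eqref{e.up}. This proves \eqref{e.circ}.

Let $\Psi$ be the $R(T)[[Q]]$-linear operator on $K_T(X)[[Q]]$ with $\Psi(c)=c\circ1$ for $c\in K_T(X)$. Since $\eps(1)=0$, Equation~\eqref{e.circ} gives $\Psi(cQ^e)\in F_{\eps(c)+(e,\alpha_i)}$. Thus $\Psi$ preserves every $F_n$. Since $\Psi$ is the identity modulo the Novikov variables, it has the inverse
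\[
 \Psi^{-1}=\sum_{l\geq0}(\id-\Psi)^l ,
\]
which also preserves every $F_n$.

The defining equation \eqref{e.def} says that $\sum_e m_{d-e}(N_e(a,b),1)=m_d(a,b)$. Multiplying by $Q^d$, summing over $d$, and applying $1-Q_i\partial_i$, we obtain $\Psi(a\star b)=a\circ b$. Therefore $a\star b=\Psi^{-1}(a\circ b)\in F_k$.
\end{proof}

\begin{remark*}
Let $\OO^w$ be the Schubert class of codimension $\ell(w)$ on $X$. The classes $\OO^w$ with $ws_i>w$ form a basis of $\pi^*K_T(Y)$. So the proposition says that $Q^d\OO^w$ can occur in $\OO^u\star\OO^v$ only if
\[
 \eps(\OO^w)+(d,\alpha_i)\leq\eps(\OO^u)+\eps(\OO^v).
\]
This is the inequality that Leung and Li found in quantum cohomology \cite{ll2}. If we set $Q_j=0$ for $j\neq i$, then $\Psi$ becomes the identity, and the proof gives $N_{\check\alpha_i}(a,b)=\partial_ia\cdot\partial_ib-\partial_i(ab)$, in agreement with \cite{lm}.
\end{remark*}

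\section{Finiteness}

The parabolic $P$ is now arbitrary again.

\begin{theorem}\label{t.finite}
The quantum product of any two classes in $K_T(G/P)$ is a polynomial in the Novikov variables, of degree at most $(2\check\rho,\varpi_j)$ in $Q_j$ for each $j\notin I_P$. In particular, the structure constants of $QK_T(G/P)$ with respect to any $R(T)$-basis of $K_T(G/P)$ lie in $R(T)[Q]$.
\end{theorem}

\begin{proof}
Let $a,b\in K_T(X)$, and write $N_e=N_e(a,b)$. By Proposition~\ref{p.halfspace}, applied to each $i$, we have $N_e=0$ unless $(e,\alpha_i)\leq2$ for all $i$. By \eqref{e.box},
\[
 a\star b=\sum_{0\leq e\leq2\check\rho}N_e\,Q^e .
\]
This is the theorem for $G/B$. Since $\pi_*$ is surjective, the general case follows from the formula
\begin{equation}\label{e.push}
 \pi_*a\star\pi_*b=\sum_{0\leq e\leq2\check\rho}(\pi_*N_e)\,Q^{\bar e},
\end{equation}
which we now prove.

Fix an effective degree $\bar d$ on $Y$. Choose its lift $d\in\check\Lambda$ so that
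\[
 (d-e)_j\geq0\quad\text{and}\quad(d-e,\alpha_j)\geq2
 \qquad\text{for all }j\in I_P\text{ and }0\leq e\leq2\check\rho .
\]
These finitely many conditions are met after adding to any lift a large multiple of the sum of the positive coroots of $L$. For $c\in K_T(Y)$, Equation~\eqref{e.def} on $X$ reads
\[
 \sum_{0\leq e\leq2\check\rho}\corr{N_e,1,\pi^*c}^X_{d-e}=\corr{a,b,\pi^*c}^X_d .
\]
By the choice of $d$, either $d-e$ is effective and satisfies the hypothesis of Lemma~\ref{l.parabolic}, or neither $d-e$ nor $\bar d-\bar e$ is effective. So \eqref{e.compare} applies to every term, and gives
\[
 \sum_{0\leq e\leq2\check\rho}\corr{\pi_*N_e,1,c}^Y_{\bar d-\bar e}=\corr{\pi_*a,\pi_*b,c}^Y_{\bar d}.
\]
Thus the right side of \eqref{e.push} satisfies the equations \eqref{e.def} that determine $\pi_*a\star\pi_*b$.
\end{proof}

\end{document}
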